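\documentclass[11pt]{amsart}

\usepackage{amssymb,amsfonts,amsbsy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bG}{\boldsymbol{\Gamma}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title[Gaussian hypergeometric series]{Gaussian hypergeometric series and a matrix $p$-adic Gamma function}
\author{Claude}
\date{Autonomous unpublished manuscript}

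\begin{abstract}
For odd primes $p$, Osburn and Schneider expressed Greene's function ${}_{n+1}F_n(\lambda)$ modulo $p^3$ by three binomial harmonic sums. We give an exact formula. The function is the trace of a $p$-adic limit of quotients of explicit matrices of size at most $n+1$, whose entries are binomial sums with harmonic numbers of order at most $n$. Sums of length less than $kp^r$ determine it modulo $p^{kr}$ when $p>2k$, and no ordinarity hypothesis is needed. The quotients interpolate to a matrix analogue of Morita's Gamma function, for which we prove a Gross--Koblitz formula covering general characters and all finite fields of odd characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Greene's hypergeometric functions over finite fields \cite{Gr} are character sums modelled on the classical series ${}_{n+1}F_n$. Their values count points on elliptic curves and Calabi--Yau varieties and give Fourier coefficients of modular forms \cite{AO}, \cite{FOP}, \cite{Ono}. For this reason, formulas for them modulo powers of $p$ are a standard source of supercongruences.

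Such formulas were found modulo $p^2$ by Ahlgren and Ono \cite{AO} and Ahlgren \cite{A}, and modulo $p^3$ by Osburn and Schneider \cite{OS}, whose theorem was applied in \cite{MO} and \cite{OSZ}. The method is to insert the Gross--Koblitz formula \cite{GK} and expand each term. McCarthy \cite{Mc} extended it to other parameters, and Costa, Kedlaya and Roe \cite{CKR} carried it to arbitrary precision. As the modulus grows, the expansion calls for harmonic sums of unbounded order and for more and more Taylor coefficients of the $p$-adic Gamma function $\Gamma_p$. Dwork's quotients of truncated series \cite{Dw1} keep the same shape for every modulus, but they give only the unit root of Frobenius, and only when it exists. Beukers and Vlasenko \cite{BV} reach further eigenvalues when certain higher Hasse--Witt determinants satisfy a non-degeneracy condition.

Our aim is a formula which keeps the same shape for every modulus, gives the whole function, and holds at every nonzero argument.

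Throughout, $p$ is an odd prime and $q=p^f$. Characters of $\F_q^*$ take values in $\overline{\Q}_p$ and vanish at $0$. We write $\epsilon$, $\phi$ and $\omega$ for the trivial, quadratic and Teichm\"uller characters. Put $J(A,B):=\sum_y A(y)B(1-y)$ and $\binom{A}{B}:=B(-1)J(A,\bar B)/q$, and let
\begin{equation}\label{greene}
{}_{n+1}F_n\left(\begin{matrix}A_0,\dots,A_n\\ B_0,\dots,B_n\end{matrix}\,\Big|\,\lambda\right)_q
:=\frac{q}{q-1}\sum_\chi\ \prod_{i=0}^n\binom{A_i\chi}{B_i\chi}\,\chi(\lambda).
\end{equation}
Greene's definition is the case $B_0=\epsilon$. When $q=p$, all $A_i=\phi$ and all $B_i=\epsilon$, we write ${}_{n+1}F_n(\lambda)$. Theorem 1.1 of \cite{OS} states that for $n\ge2$
\begin{equation}\label{os}
-p^n\,{}_{n+1}F_n(\lambda)\equiv(-\phi(-1))^{n+1}\bigl[p^2X+pY+Z\bigr]\pmod{p^3},
\end{equation}
with one more term for $n=1$. Here $X$, $Y$, $Z$ are sums built from binomial coefficients and the harmonic sums $H_j^{(l)}:=\sum_{i=1}^j i^{-l}$ with $l\le 2$.

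Let $\lambda\in\F_p^*$ and $z=\omega(\lambda)$. Put $e:=n+1$ if $z\ne1$ and $e:=n$ if $z=1$, and let $\Delta_q:=\diag(1,q,\dots,q^{e-1})$. For $0\le j\le N$, define
$$
h_{N,j}(t):=(-1)^j\binom Nj\exp\Biggl(\sum_{l\ge1}\Bigl(H^{(l)}_{N-j}+(-1)^lH^{(l)}_j\Bigr)\frac{t^l}{l}\Biggr).
$$
With $[t^\alpha]$ denoting the coefficient of $t^\alpha$, we set
\begin{equation}\label{W}
W(N):=\Biggl([t^\alpha]\sum_{j=0}^N z^j(j+t)^\beta\,h_{N,j}(t)^{n+1}\Biggr)_{0\le\alpha,\beta<e}.
\end{equation}
Only harmonic sums of order at most $n$ occur here, and $W(N)$ is always invertible (Proposition \ref{inv}). Put
$$
T(N):=\tr\Bigl(W(N)^{-1}\,\Delta_p\,W\bigl(pN+\tfrac{p-1}{2}\bigr)\Bigr)
$$
and, for positive integers $k$ and $r$,
\begin{equation}\label{I}
I_{k,r}(T):=\frac{2k}{4^k}\binom{2k}{k}\sum_{s=0}^{k-1}\frac{(-1)^s}{2s+1}\binom{k-1}{s}\,T\Bigl(\frac{(2s+1)p^{r-1}-1}{2}\Bigr).
\end{equation}
Finally, let $\delta:=\lfloor \frac kp+\frac{k}{p-1}\rfloor$, which is $0$ when $p>2k$. In the setting of \cite{OS}, our result reads as follows.

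\begin{thm}\label{main}
For all $n,k,r\ge1$ and all $\lambda\in\F_p^*$,
\begin{equation}\label{cong}
(-p)^n\,{}_{n+1}F_n(\lambda)\equiv I_{k,r}(T)\pmod{p^{kr-\delta}}.
\end{equation}
In particular, for every odd prime $p$,
\begin{equation}\label{k1}
(-p)^n\,{}_{n+1}F_n(\lambda)\equiv\tr\Bigl(W\bigl(\tfrac{p^{r-1}-1}{2}\bigr)^{-1}\Delta_p\,W\bigl(\tfrac{p^r-1}{2}\bigr)\Bigr)\pmod{p^r}.
\end{equation}
\end{thm}

Letting $k$ or $r$ tend to infinity gives an identity. The exponent $kr$ cannot be raised in general (Proposition \ref{sharp}). The matrices in \eqref{k1} themselves converge, and for $n\geq 3$ the three terms of \eqref{os} correspond to the first three diagonal entries of the limit, read modulo $p^3$ (Remark \ref{diagonal}).

Theorem \ref{main} comes from a result for general characters. Call a vector $\bv=(U_0,\dots,U_n;N_0,\dots,N_n)$ of integers \emph{admissible} if $\max U_i\le\min N_i$. Such vectors are dense in $\Z_p^{2n+2}$. Let $z\in\overline{\Q}_p$ be a root of unity of order prime to $p$, and define $e$ as before. We allow $n=0$ if $z\ne1$. For admissible $\bv$, put
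$$
R(x):=\prod_{i=0}^n\frac{(-1)^{N_i-U_i}(N_i-U_i)!}{(x-U_i)(x-U_i-1)\cdots(x-N_i)}
$$
and
$$
W(\bv;z):=\Biggl(\sum_{j\in\Z}z^j\,[t^\alpha]\,(j+t)^\beta\,t^{n+1}R(j+t)\Biggr)_{0\le\alpha,\beta<e}.
$$
Only the poles of $R$ contribute. If $\bv=(0,\dots,0;N,\dots,N)$, then $t^{n+1}R(j+t)=h_{N,j}(t)^{n+1}$ for $0\le j\le N$, and we recover \eqref{W}. Morita's function is given by $\Gamma_p(N+1)=\pm N!/(p^{\lfloor N/p\rfloor}\lfloor N/p\rfloor!)$. By analogy, we define
\begin{equation}\label{gamma}
\bG_q(\bv;z):=W\bigl(\lfloor \bv/q\rfloor;z^q\bigr)^{-1}\,\Delta_q\,W(\bv;z),
\end{equation}
where the floor is taken in each coordinate. Let $\ord$ be the valuation with $\ord p=1$, and put $\vartheta:=1-\frac1p-\frac1{p-1}>0$.

\begin{thm}\label{analytic}
Let $\bc=(u_0,\dots,u_n;a_0,\dots,a_n)$ have integer entries in $[0,q-1]$. If $z=1$, assume that $\sum a_i\ge\sum u_i$. Put $\mu(\bv):=\prod_{i:\,a_i<u_i}p(N_i-U_i)$. There is a matrix $G(\bv)$ of power series, convergent on $\Z_p^{2n+2}$, such that
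\begin{equation}\label{ext}
\bG_q(q\bv+\bc;z)=G(\bv)/\mu(\bv)
\end{equation}
whenever $\bv\in\Z^{2n+2}$ and $q\bv+\bc$ is admissible. If $q=p$, then each coefficient of degree $D$ in row $\alpha$ of $G$ has order at least $\vartheta(D+\alpha)$.
\end{thm}

We use \eqref{ext} to define $\bG_q(q\bv+\bc;z)$ for all $\bv\in\Z_p^{2n+2}$ with $\mu(\bv)\ne0$. This is the unique continuous extension.

\begin{thm}\label{gk}
Let $A_i=\omega^{-a_i}$ and $B_i=\omega^{-u_i}$, where $0\le a_i,u_i\le q-2$ and $a_i\ne u_i$ for each $i$. Let $\lambda\in\F_q^*$. If $\lambda=1$, assume that $\sum a_i>\sum u_i$. Then
\begin{equation}\label{exact}
(-q)^n\,{}_{n+1}F_n\left(\begin{matrix}A_0,\dots,A_n\\ B_0,\dots,B_n\end{matrix}\,\Big|\,\lambda\right)_q=\tr\bG_q\Bigl(\frac{\bc}{1-q};\,\omega(\lambda)\Bigr).
\end{equation}
\end{thm}

After a twist, the hypotheses exclude only degenerate series (Remark \ref{hyp}). As in the Gross--Koblitz formula, the matrix in \eqref{exact} splits into $f$ values of one function. It also determines the series over every extension field. We write $\langle\cdot\rangle$ for the fractional part, taken in each coordinate.

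\begin{cor}\label{digits}
Keep the hypotheses of Theorem \ref{gk}. Put $z=\omega(\lambda)$ and $\bv_j=-\langle p^{f-j}\bc/(q-1)\rangle$.
\begin{enumerate}
\item If $\lambda\ne1$, or if all $B_i$ are trivial, then \eqref{exact} equals
$$
\tr\Bigl(\bG_p(\bv_{f-1};z^{p^{f-1}})\cdots\bG_p(\bv_1;z^p)\,\bG_p(\bv_0;z)\Bigr).
$$
\item Let $F_t$ be the series \eqref{greene} over $\F_{q^t}$, with all characters composed with the norm. Then $(-q^t)^nF_t=\tr\bigl(\bG_q(\bv_0;z)^t\bigr)$ for all $t\ge1$.
\end{enumerate}
\end{cor}

We give one application to modular forms. Let $a(p)$ be the $p$th Fourier coefficient of $\eta(2\tau)^4\eta(4\tau)^4$. It was expressed by binomial sums modulo $p^2$ in \cite{AO} and modulo $p^3$ by Kilbourn \cite{Ki}. With $\xi=j-\frac N2$, $\sigma_1=H^{(1)}_{N-j}-H^{(1)}_j$ and $\sigma_2=8\sigma_1^2+2H^{(2)}_{N-j}+2H^{(2)}_j$, put
$$
V(N):=\sum_{j=0}^N\binom Nj^4\begin{pmatrix}1&\xi^2\\ \sigma_2&1+8\xi\sigma_1+\xi^2\sigma_2\end{pmatrix}.
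$$

\begin{cor}\label{wt4}
Let $T^*(N):=\tr\bigl(V(N)^{-1}\diag(1,p^2)\,V(pN+\frac{p-1}2)\bigr)$. Then for all $k,r\ge1$,
$$
a(p)\equiv I_{k,r}(T^*)\pmod{p^{kr-\delta}}.
$$
\end{cor}

Several ingredients come from earlier work. The analytic dependence of Frobenius matrices on exponents is Dwork's Boyarsky principle \cite{Dw2}; see \cite{Ke} for a description of hypergeometric Frobenius matrices by power series and $\Gamma_p$. Young \cite{Y} wrote Jacobi sums as limits of quotients of multinomial coefficients. The first column of \eqref{W} consists, up to constants, of Mahler's approximation polynomials for the powers of $\log z$ \cite{Ma}. The trace computation in Section 4 follows the pattern of Dwork's trace formula. For $n=2$, $\lambda=1$ and quadratic characters, the operators $L$, $K$ and $\nabla$ below, the relation between them, and the computation of their traces appear in a paper of Zheng \cite{Z}. What we add is the closed form \eqref{gamma} of the Frobenius matrix on a dense set of exponents, and an explicit interpolation of it which remains valid at the singular argument $\lambda=1$. The Gross--Koblitz formula is not used.

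Section 2 contains the basic properties of $W$ and the $p$-adic estimates. Theorems \ref{analytic} and \ref{gk} are proved in Sections 3 and 4. We deduce Theorem \ref{main} in Section 5 and the two corollaries in Section 6.

\section{Preliminaries}

Let $\cO=\Z_p[z]$. Let $\cT$ be the Banach algebra of power series in $x$ over $\Q_p(z)$ whose coefficients tend to $0$. For $m\in\Z$, we write $(y)_m$ for the rational function $\Gamma(y+m)/\Gamma(y)$. For any $\bv$, put $m_i:=N_i-U_i$, $|\bv|:=\sum m_i$, and
$$
P(x):=\prod_{i=0}^n(x-N_i),\qquad Q(x):=\prod_{i=0}^n(x-U_i).
$$
Define the operator
$$
\nabla g(x):=zP(x)g(x+1)-Q(x)g(x).
$$
Then
\begin{equation}\label{lead}
\nabla x^l=d_l\,x^{l+e}+\text{lower powers of }x,\qquad
d_l=\begin{cases}z-1&\text{if }z\ne1,\\ l-|\bv|&\text{if }z=1.\end{cases}
\end{equation}
Note that $z-1$ is a unit when $z\neq 1$. For an integer vector $\bv$, admissible or not, let $S(x):=\prod_i 1/(U_i-x)_{m_i+1}$. Since $(QS)(x+1)=(PS)(x)$, we have
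\begin{equation}\label{tele}
S(x)\,\nabla g(x)=z\,(gQS)(x+1)-(gQS)(x).
\end{equation}

If $\bv$ is admissible, then $R=S\prod_i(-m_i!)$. For $F\in\cT$ and $0\le\alpha<e$, put
$$
\ell_\alpha(F):=\sum_{j\in\Z}z^j\,[t^\alpha]\,t^{n+1}(FR)(j+t).
$$
This is a finite sum, and $W(\bv;z)=(\ell_\alpha(x^\beta))$. By \eqref{tele} and telescoping,
\begin{equation}\label{kill}
\ell_\alpha(\nabla g)=0\qquad(g\in\cT).
\end{equation}

\begin{prop}\label{inv}
The matrix $W(\bv;z)$ is invertible for every admissible $\bv$.
\end{prop}

\begin{proof}
If all coordinates of $\bv$ equal $c$, then $R=(x-c)^{-n-1}$, and $W(\bv;z)$ is triangular with diagonal entries $z^c$. Every admissible vector is reached from such a vector by steps $\bv\to\bv'$ which raise one $N_i$ by $1$ or lower one $U_i$ by $1$. Let $c$ be the new value of the altered coordinate. Marking the objects attached to $\bv'$ by a prime, we have $R=R'\cdot(c-x)/m_i'$. By \eqref{lead} and \eqref{kill}, the polynomial $\nabla'1=zP'-Q'$ has degree exactly $e$ and is killed by every $\ell'_\alpha$. Let $C$ be its companion matrix, that is, the matrix of multiplication by $x$ modulo $zP'-Q'$ in the basis $1,\dots,x^{e-1}$. Then
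\begin{equation}\label{step}
W(\bv;z)=W(\bv';z)\,(cI-C)/m_i',
\end{equation}
and the result follows by induction.
\end{proof}

\begin{rem}
By \eqref{step}, the matrices \eqref{W} can be computed without any harmonic sums. If $C_{N,i}$ is the companion matrix of $z(x-N)^i(x-N+1)^{n+1-i}-x^{n+1}$, then $W(0)=I$ and
$$
W(N)^{-1}=\Bigl(I-\frac{C_{N,n+1}}{N}\Bigr)\cdots\Bigl(I-\frac{C_{N,1}}{N}\Bigr)\,W(N-1)^{-1}.
$$
Taking determinants gives $\det W(N)=(1-z)^{(n+1)N}$ for $z\ne1$, and $\det W(N)=((n+1)N)!/N!^{n+1}$ for $z=1$.
\end{rem}

The next lemma takes the place of the usual expansions of $\Gamma_p$. Let
$$
E(y):=\prod_{c=1}^{q-1}\Bigl(1+\frac{qy}{c}\Bigr).
$$

\begin{lem}\label{prod}
There is a power series $\cE(y,m)$ over $\Z_p$ such that $\cE(y,0)=1$,
$$
\cE(y,m+1)=E(y+m)\,\cE(y,m),
$$
and the coefficient of $y^lm^i$ has order at least $\max(\vartheta(l+i),\,3l/4)$.
\end{lem}

\begin{proof}
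Write $E(y)=1+\sum_{D\ge1}E_Dy^D$ and $\theta=1-1/p$. As a polynomial in $Y=py$, the product $E$ has coefficients in $\Z_p$ and is congruent to $\prod_{c=1}^{p-1}(1+Y/c)\equiv1-Y^{p-1}$ modulo $p$. Thus $\ord E_D\ge D$ for all $D$, and $\ord E_D\ge D+1$ for $D\le p-2$. In all cases
\begin{equation}\label{ED}
\ord E_D\ge\max(D,\,\theta(D+1)).
\end{equation}

Let $\Theta$ be the operator on polynomials which multiplies by $E(y+m)-1$ and then replaces each $y^l\binom mi$ by $y^l\binom m{i+1}$. Then $\Theta F$ vanishes at $m=0$, and its forward difference in $m$ is $(E(y+m)-1)F$. The product $(y+m)^Dy^l\binom mi$ is an integer combination of terms $y^{l'}\binom m{i'}$ with $l'\le l+D$ and $l'+i'\le l+i+D$. By \eqref{ED} and induction on $j$, the coefficient of $y^l\binom mi$ in $\Theta^j1$ has order at least $\max(j,\,l,\,\theta(l+i))$.

Expanding $\binom mi$ in powers of $m$ costs at most $\ord i!\le i/(p-1)$. What remains is at least $\vartheta(l+i)$. Since $\theta\ge2/3$ and $p\geq 3$, it is also at least
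$$
\tfrac14\max(j,l)+\tfrac34\cdot\tfrac23(l+i)-\tfrac i2=\tfrac14\max(j,l)+\tfrac l2.
$$
Hence $\cE:=\sum_{j\ge0}\Theta^j1$ converges and has the stated properties.
\end{proof}

Let $\cR$ be the set of power series over $\cO$, in $x$ and the coordinates of $\bv$, in which each monomial of total degree $D$ and degree $l$ in $x$ has a coefficient of order at least $\max(\vartheta D,\,3l/4)$. This is a ring, its elements with constant term $1$ are units, and its elements converge when the variables are $p$-adic integers.

Fix $q$ and $\bc$ as in Theorem \ref{analytic}, and put $\bv^+:=q\bv+\bc$. From now on, a superscript $+$ marks the objects attached to $(\bv^+,z)$, while $P$, $Q$, $R$, $S$, $\nabla$ and $\ell_\alpha$ are attached to $(\bv,z^q)$. If $\bv^+$ is admissible, then so is $\bv$. For $0\le b<q$ and $y_i:=U_i-x$, define
\begin{equation}\label{weights}
\tilde w_{b,i}:=\frac{(qy_i)_{u_i-b}}{(qy_i+qm_i+1)_{a_i-b}\;\cE(y_i,m_i)},\qquad
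\gamma_i:=(qm_i+1)_{a_i-u_i}\,\cE(0,m_i).
\end{equation}
Set $\tilde w_b:=\prod_i\tilde w_{b,i}$, $\gamma:=\prod_i\gamma_i$ and $w_b:=\gamma\tilde w_b$.

\begin{lem}\label{wt} The following hold.
\begin{enumerate}
\item The series $\tilde w_b$ and $\mu\gamma$ lie in $\cR[1/p]$. They lie in $\cR$ if $q=p$.
\item For each integer vector $\bv$ there is a constant $c$, independent of $b$, such that $S(x)\tilde w_b(x)=c\,S^+(qx+b)$.
\item If $\bv^+$ is admissible, then $R(x)w_b(x)=q^{n+1}R^+(qx+b)$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{prod}, the factors $\cE$ in \eqref{weights} are units of $\cR$. The remaining factors have the form $(qY+j)^{\pm1}$, where $Y$ is a linear form over $\Z$ and $j\in\Z$. Those with exponent $-1$ have $0<|j|<q$, except for $(qm_i)^{-1}$ when $a_i<u_i$, whose pole is cancelled by $\mu$. For $0<|j|<q$, the element $1+qY/j$ is a unit of $\cR$, and so is $j$ if $q=p$. This proves (1).

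It suffices to prove (2) and (3) for one index $i$, which we omit. Induction on $m$ in both directions gives
$$
(qy)_{qm+1}=q^{m+1}(q-1)!^m\,(y)_{m+1}\,\cE(y,m)\qquad(m\in\Z).
$$
Therefore
$$
\frac1{S^+(qx+b)}=(qy+u-b)_{qm+a-u+1}=\frac{(qy)_{qm+1}\,(qy+qm+1)_{a-b}}{(qy)_{u-b}}=\frac{q^{m+1}(q-1)!^m}{S(x)\,\tilde w_b(x)},
$$
which is (2). Part (3) follows, since $(qm+a-u)!=q^m(q-1)!^m\,m!\,\gamma$.
\end{proof}

\section{Proof of Theorem \ref{analytic}}

We begin with a division lemma. For $z=1$, dividing by the leading coefficients in \eqref{lead} would create a pole at every admissible $\bv$. To avoid this, we divide with respect to $N_0x^n$.

\begin{lem}\label{div}
Every $F\in\cR$ can be written as
$$
F=\rho+\nabla g+x^nh
$$
with $\rho,g,h\in\cR$, where $\rho$ has degree less than $e$ in $x$, the series $h$ does not involve $N_0$, and $h=0$ if $z\ne1$.
\end{lem}

\begin{proof}
The operator $\nabla$ is linear over $\cO[\bv]$. The polynomial $\nabla x^l$ has total degree at most $l+n+1$ and degree at most $l+e$ in $x$. If $z\ne1$, its leading term in $x$ is a unit times $x^{l+n+1}$. If $z=1$, order monomials first by their degree in $N_0$ and then by their degree in $x$; the leading term is now $-N_0x^{l+n}$.

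Repeated subtraction therefore removes from a polynomial all monomials divisible by $x^{n+1}$ in the first case, and by $N_0x^n$ in the second. It introduces no denominators, and it raises neither the total degree nor the degree in $x$. We apply this to each monomial of $F$ and add the results.
\end{proof}

Define operators
$$
\tilde LF(x):=\sum_{b=0}^{q-1}z^b\,\tilde w_b(x)F(qx+b),\qquad L:=\gamma\tilde L.
$$

\begin{prop}\label{red}
For $0\le\beta<e$, there are $\rho_\beta,g_\beta\in\cR[1/p]$, with $\rho_\beta$ of degree less than $e$ in $x$, such that
$$
\tilde Lx^\beta=\rho_\beta+\nabla g_\beta.
$$
If $q=p$, then $\rho_\beta$ and $g_\beta$ lie in $\cR$.
\end{prop}

\begin{proof}
By Lemmas \ref{wt} (1) and \ref{div}, we have $\tilde Lx^\beta=\rho_\beta+\nabla g_\beta+x^nh$. We must show that $h=0$ when $z=1$. Give integer values to all coordinates of $\bv$ other than $N_0$, so that $h$ becomes a series $\sum h_jx^j\in\cT$. By density, it is enough to show that this series vanishes.

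Let $l\ge0$, and choose the integer $N_0$ so that $|\bv|=l$. The vector $\bv$ need not be admissible. For $F\in\cT$, let $\Res(F)$ be the sum of the residues of $FS$ at the integers. This is a continuous linear form, and $\Res(\nabla g_\beta)=0$ by \eqref{tele}. All finite poles of $S$ are integers, and its expansion at infinity lies in $\pm x^{-l-n-1}(1+x^{-1}\Z[[x^{-1}]])$. By the residue theorem, $\Res(x^j)$ is an integer, which equals $0$ for $j<l+n$ and $\pm1$ for $j=l+n$. In particular, $\Res(\rho_\beta)=0$.

Since $|\bv^+|=ql+\sum(a_i-u_i)\ge0$ and $\beta<n$, the same argument gives $\Res^+(x^\beta)=0$. By Lemma \ref{wt} (2),
$$
\Res(\tilde Lx^\beta)=\frac cq\Res^+(x^\beta)=0.
$$
Hence $\Res(x^nh)=0$, and so $|h_l|_p\le\max_{j>l}|h_j|_p$. This holds for every $l\ge0$, with the same series $h$. As $h_j\to0$, we conclude that $h=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{analytic}]
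Define $G=(G_{\alpha\beta})$ by $\sum_\alpha G_{\alpha\beta}x^\alpha=\mu\gamma\rho_\beta$. This series lies in $\cR[1/p]$, and in $\cR$ if $q=p$. That gives the convergence and the stated bound. Whenever $\mu(\bv)\ne0$, Proposition \ref{red} gives
\begin{equation}\label{LG}
Lx^\beta=\sum_{\alpha<e}\frac{G_{\alpha\beta}}{\mu}\,x^\alpha+\nabla(\gamma g_\beta).
\end{equation}
Now let $\bv^+$ be admissible. Then $m_i\ge1$ whenever $a_i<u_i$, so $\mu(\bv)\ne0$. By Lemma \ref{wt} (3),
$$
\ell_\alpha(LF)=\sum_{j\in\Z}\sum_{b=0}^{q-1}z^{qj+b}\,[t^\alpha]\,(qt)^{n+1}(FR^+)(qj+b+qt)=q^\alpha\ell^+_\alpha(F).
$$
Applying $\ell_\alpha$ to \eqref{LG} and using \eqref{kill}, we obtain $\Delta_qW(\bv^+;z)=W(\bv;z^q)\,G/\mu$. This is \eqref{ext}.
\end{proof}

\section{Proof of Theorem \ref{gk}}

Assume the hypotheses of Theorem \ref{gk}. Put $z=\omega(\lambda)$, $\bv_0=\bc/(1-q)$ and $x_b=b/(1-q)$. Then $z^q=z$, $\bv_0^+=\bv_0$ and $\mu(\bv_0)\ne0$.

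We use two facts from \cite{Se} about a $p$-adic Banach space with an orthonormal basis. A bounded operator is completely continuous if the $l$th coordinates of the images of the basis vectors tend to $0$ uniformly as $l\to\infty$. Such an operator has a trace, which is the sum of its diagonal entries in any orthonormal basis.

\begin{prop}\label{trace}
With the $w_b$ taken at $\bv=\bv_0$,
$$
\tr\bG_q(\bv_0;z)=\frac1{1-q}\sum_{b=0}^{q-2}z^b\,w_b(x_b).
$$
\end{prop}

\begin{proof}
For general $\bv$, put
$$
\kappa(x):=w_0(x)\frac{Q^+(qx)}{Q(x)}=w_0(x)\prod_{i=0}^n\frac{qy_i+u_i}{y_i},\qquad Kg(x):=\kappa(x)g(qx).
$$
Since $(qy)_u(qy+u)/y$ is a polynomial, $\mu\kappa$ lies in $\cR[1/p]$. If $\bv^+$ is admissible, then Lemma \ref{wt} (3) gives $(\kappa QR)(x)=q^{n+1}(Q^+R^+)(qx)$. For $g\in\cT$, it also gives, with \eqref{tele} and telescoping over $b$,
$$
R\cdot L\nabla^+g=q^{n+1}\bigl(z^q(gQ^+R^+)(qx+q)-(gQ^+R^+)(qx)\bigr)=R\cdot\nabla Kg.
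$$
From this and $(QR)(x+1)=(PR)(x)$, we get
$$
L\nabla^+=\nabla K,\qquad \kappa(x+1)P(x)=w_{q-1}(x)P^+(qx+q-1).
$$
By continuity, both identities hold at $\bv=\bv_0$, which we fix from now on. There $P^+=P$, and $P(-1)\ne0$ because $a_i\le q-2$. Thus
\begin{equation}\label{inter}
L\nabla=\nabla K,\qquad\kappa(0)=w_{q-1}(-1).
\end{equation}

Let $\pi_l=d_0d_1\cdots d_{l-1}$, with $d_j$ as in \eqref{lead} and $\pi_l=1$ for $l\le0$. If $z\ne1$, then $\pi_l$ is a unit. If $z=1$, the numbers $(q-1)d_j=(q-1)j+\sum(a_i-u_i)$ form an arithmetic progression of positive integers with difference prime to $p$. In both cases $\ord\pi_l\le l/(p-1)+O(\log l)$, so
\begin{equation}\label{gap}
3l/4-\ord\pi_l\to\infty.
\end{equation}

Let $\cB_0$ and $\cB_1$ be the Banach spaces with orthonormal bases $(\pi_lx^l)_{l\ge0}$ and $(\pi_{l-e+1}x^l)_{l\ge0}$. Both are contained in $\cT$. By \eqref{gap}, both contain the specialization at $\bv_0$ of every element of $\cR[1/p]$. If $F\in\cT$ has coefficients in $\cO$, then the coefficients of $x^l$ in $LF$ and $KF$ have order at least $3l/4-O(1)$, uniformly in $F$. Hence $L$ and $K$ are completely continuous on $\cT$, $\cB_0$ and $\cB_1$. Their traces are the same on all three spaces, since rescaling basis vectors does not change diagonal entries.

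By \eqref{lead}, $\nabla(\pi_lx^l)$ is the basis vector $\pi_{l+1}x^{l+e}$ of $\cB_1$ plus an $\cO$-linear combination of earlier basis vectors. So $1,\dots,x^{e-1}$, together with the $\nabla(\pi_lx^l)$, form an orthonormal basis of $\cB_1$. By \eqref{LG} and \eqref{inter}, the matrix of $L$ in this basis is block triangular. Its diagonal blocks are $\bG_q(\bv_0;z)$ and the matrix of $K$ on $\cB_0$. Therefore
$$
\tr\bG_q(\bv_0;z)=\tr L-\tr K.
$$

Finally, an operator $F\mapsto w(x)F(qx+b)$ sends $(x-x_b)^l$ to $q^lw(x)(x-x_b)^l$. Its trace on $\cT$ is thus $w(x_b)/(1-q)$, and
$$
(1-q)(\tr L-\tr K)=\sum_{b=0}^{q-1}z^bw_b(x_b)-\kappa(0).
$$
The term $b=q-1$ cancels $\kappa(0)$ by \eqref{inter}.
\end{proof}

The case $n=0$ of this proposition identifies the factors of $w_b(x_b)$.

\begin{lem}\label{jacobi}
At $\bv=\bv_0$, we have $\gamma_i\tilde w_{b,i}(x_b)=-J(\omega^{u_i-b},\omega^{a_i-u_i})$ for $0\le b\le q-2$.
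\end{lem}

\begin{proof}
Both sides depend only on $q$, $b$, $u_i$ and $a_i$. So we may take $n=0$ and omit $i$. Let $\lambda\in\F_q\setminus\{0,1\}$ and $z=\omega(\lambda)$. For admissible $\bv$, the binomial theorem gives $W(\bv;z)=z^U(1-z)^m$. Hence
$$
\bG_q(q\bv+\bc;z)=z^u(1-z)^{(q-1)m+a-u}
$$
when $q\bv+\bc$ is admissible. As $\bv\to\bv_0$, the last exponent tends to $0$ in $\Z_p$ and stays congruent to $a-u$ modulo $q-1$. So $\bG_q(\bv_0;z)=\omega^u(\lambda)\,\omega^{a-u}(1-\lambda)$. By orthogonality, this equals $\frac1{q-1}\sum_{b=0}^{q-2}J(\omega^{u-b},\omega^{a-u})z^b$.

Comparing with Proposition \ref{trace}, we see that the polynomial
$$
\sum_{b=0}^{q-2}\bigl(w_b(x_b)+J(\omega^{u-b},\omega^{a-u})\bigr)t^b
$$
vanishes at all roots of $1+t+\dots+t^{q-2}$. Its coefficients are therefore equal. The coefficient with $b=u$ is zero. Indeed, $x_u=U$, so $w_u(x_u)=1$ by \eqref{weights}, while $J(\epsilon,\omega^{a-u})=-1$ because $a\ne u$.
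\end{proof}

\begin{proof}[Proof of Theorem \ref{gk}]
The substitution $y\mapsto y/(y-1)$ shows that $J(B,A)=B(-1)J(B,\overline{AB})$ for all characters $A$ and $B$. Hence, for $\chi=\omega^b$,
\begin{equation}\label{binom}
q\binom{A_i\chi}{B_i\chi}=J(\overline{B_i\chi},\bar A_iB_i)=J(\omega^{u_i-b},\omega^{a_i-u_i}).
\end{equation}
By Proposition \ref{trace} and Lemma \ref{jacobi},
$$
\tr\bG_q(\bv_0;z)=\frac{(-q)^{n+1}}{1-q}\sum_\chi\ \prod_{i=0}^n\binom{A_i\chi}{B_i\chi}\,\chi(\lambda),
$$
which is \eqref{exact}.
\end{proof}

\begin{rem}\label{hyp}
If $A_i=B_i$, then \eqref{binom} equals $-1$ for all $\chi\ne\bar B_i$. Apart from one term, the series is then a multiple of the series with that pair of characters deleted.

At $\lambda=1$, the series is unchanged when all $A_i$ and $B_i$ are multiplied by $\omega^{-j}$. The resulting value of $\sum(a_i-u_i)$ has mean zero as $j$ runs modulo $q-1$. In passing from $j-1$ to $j$, it changes by $q-1$ times the difference between the multiplicities of $\omega^j$ among the $B_i$ and among the $A_i$. So some twist satisfies $\sum a_i>\sum u_i$, unless the $A_i$ are a permutation of the $B_i$. We do not treat that case at $\lambda=1$.
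\end{rem}

\section{Proof of Theorem \ref{main}}

\begin{proof}
Take $q=p$, $u_i=0$, $a_i=\frac{p-1}2$ and $\bv=(0,\dots,0;N,\dots,N)$. Then $\mu=1$. By Theorem \ref{analytic}, $T(N)$ is given for all integers $N\ge0$ by a power series $\sum T_DN^D$ over $\Z_p$ with $\ord T_D\ge\lceil\vartheta D\rceil$. By Theorem \ref{gk},
$$
(-p)^n\,{}_{n+1}F_n(\lambda)=T(-\tfrac12).
$$
Put $\nu_s=((2s+1)p^{r-1}-1)/2$ for $0\le s<k$. Dividing each power of $N$ by the monic polynomial $\prod_s(N-\nu_s)$, we obtain
\begin{equation}\label{lagr}
T(N)=\Lambda(N)+M(N)\prod_{s=0}^{k-1}(N-\nu_s).
\end{equation}
Here $\Lambda$ is a polynomial of degree less than $k$, and all coefficients of the convergent series $M$ have order at least $\lceil\vartheta k\rceil=k-\delta$. Since $\Lambda(\nu_s)=T(\nu_s)$, Lagrange's formula gives
$$
\Lambda(-\tfrac12)=\sum_{s=0}^{k-1}T(\nu_s)\prod_{s'\ne s}\frac{2s'+1}{2s'-2s}=I_{k,r}(T).
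$$
Each factor $-\frac12-\nu_s$ is divisible by $p^{r-1}$, so \eqref{cong} follows. The case $k=1$ is \eqref{k1}.
\end{proof}

\begin{prop}\label{sharp}
Let $k\le n$ and $p>2n+2$. There are at least $\frac{p-1}2$ values of $\lambda$ for which \eqref{cong} fails modulo $p^{kr+1}$ for every $r\ge1$.
\end{prop}

\begin{proof}
Let $\lambda\ne1$. Since $\lceil\vartheta(k+1)\rceil=k+1$, every monomial of total degree greater than $k$ in an element of $\cR$ has a coefficient divisible by $p^{k+1}$. So $M(-\frac12)\equiv T_k\pmod{p^{k+1}}$ in \eqref{lagr}, while the product there has order exactly $k(r-1)$ at $N=-\frac12$. For the same reason, neither the rows $\alpha\ge1$ of $G$ nor the division in Lemma \ref{div} affect $T_k$ modulo $p^{k+1}$. By Lemma \ref{wt} (3),
$$
T_k\equiv[N^k]\,(L1)(0)=[N^k]\sum_{b=0}^{p-1}z^b(-1)^{b(n+1)}\binom{pN+\frac{p-1}2}{b}^{n+1}\pmod{p^{k+1}}.
$$
The terms with $b>\frac{p-1}2$ are divisible by $N^{n+1}$. Thus $T_k/p^k$ is congruent modulo $p$ to a polynomial in $\lambda$ of degree at most $\frac{p-1}2$ with no constant term. Its linear coefficient $\pm\binom{n+1}k(\frac{p-1}2)^{n+1-k}$ is a unit. So it vanishes at no more than $\frac{p-3}2$ of the $p-2$ values $\lambda\ne0,1$.
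\end{proof}

\begin{rem}\label{diagonal}
Let $n\ge3$ and $N=-\frac12$. Monomials of degree at least $3$ in $x$ vanish modulo $p^3$ in $\cR$. So the diagonal entries of the limit matrix $G$ are congruent modulo $p^3$ to $[x^\alpha]Lx^\alpha$. These vanish modulo $p^3$ for $\alpha\ge3$, and for $\alpha=0,1,2$ they are
$$
\sum_bz^bw_b,\qquad\sum_bz^b\bigl(pw_b+bw_b'\bigr),\qquad\sum_bz^b\bigl(p^2w_b+2pbw_b'+\tfrac12b^2w_b''\bigr),
$$
evaluated at $x=0$. Here $p^{n+1}$ divides $w_b$ for $b>\frac{p-1}2$, and otherwise
$$
w_b(x)=\Biggl(\frac{\Gamma_p(\frac12+b+px)\,\Gamma_p(1)}{\Gamma_p(\frac12)\,\Gamma_p(1+b+px)}\Biggr)^{n+1}.
$$
Up to a common sign and the change $\lambda\mapsto1/\lambda$, these are the sums which are converted into $Z$, $pY$ and $p^2X$ in Section 3 of \cite{OS}.
\end{rem}

\section{Proofs of Corollaries \ref{digits} and \ref{wt4}}

\begin{proof}[Proof of Corollary \ref{digits}]
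For powers $q$ and $q'$ of $p$, definition \eqref{gamma} gives
\begin{equation}\label{cocycle}
\bG_{qq'}(\bv;z)=\bG_{q'}\bigl(\lfloor\bv/q\rfloor;z^q\bigr)\,\bG_q(\bv;z)
\end{equation}
for admissible $\bv$. The map $\bv\mapsto\lfloor\bv/q\rfloor$ extends continuously to $\Z_p^{2n+2}$ as a shift of $p$-adic digits. So \eqref{cocycle} and its iterates hold wherever all the factors are defined.

The digits of $\bv_0=\bc/(1-q)$ are periodic with period $f$, and $\lfloor\bv_0/p^j\rfloor=\bv_j$. Each $\bv_j$ has $N_i\ne U_i$ for all $i$. If all $B_i$ are trivial, then all digits of the $U_i$ are zero. So in either case of (1), every factor is defined by Theorem \ref{analytic}, and (1) follows.

For (2), the characters over $\F_{q^t}$ correspond to the vector $\bc\,(q^t-1)/(q-1)$. It satisfies the hypotheses of Theorem \ref{gk} and gives the same point $\bv_0$. By \eqref{cocycle}, $\bG_{q^t}(\bv_0;z)=\bG_q(\bv_0;z)^t$.
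\end{proof}

\begin{proof}[Proof of Corollary \ref{wt4}]
Take $\lambda=1$, and write $T^{[n]}$ for the function $T$ attached to $n$. For $n=1$, we have $W(N)=\binom{2N}N$.

For $n=3$, replace $(j+t)^\beta$ by $(\xi+t)^\beta$ in \eqref{W}, and call the result $\widetilde W(N)$. The symmetry $(j,t)\mapsto(N-j,-t)$ shows that the entries of $\widetilde W(N)$ with $\alpha+\beta$ odd vanish. The entries with $\alpha,\beta\in\{0,2\}$ form $V(N)$. By the same symmetry and an identity of Paule and Schneider \cite{PS}, the middle entry is
$$
\sum_{j=0}^N\binom Nj^4\Bigl(1+4j\bigl(H^{(1)}_{N-j}-H^{(1)}_j\bigr)\Bigr)=(-1)^N\binom{2N}N.
$$
Put $N^+=pN+\frac{p-1}2$ and $\widetilde G(N)=\widetilde W(N)^{-1}\Delta_p\widetilde W(N^+)$. It follows that
\begin{equation}\label{split}
\tr\widetilde G(N)=T^*(N)+p\,\phi(-1)\,T^{[1]}(N).
\end{equation}

We have $\widetilde W(N)=W(N)B(N)$, where $B(N)$ is the matrix of the substitution $x\mapsto x-N/2$ in the basis $1,x,x^2$. Thus $\widetilde G(N)=B(N)^{-1}G(N)B(N^+)$. The entries of $B(N^+)$ lie in $\cR$, and the substitution $x\mapsto x+N/2$ preserves $\cR$. So $\tr\widetilde G$ is a power series in $N$ whose coefficient of degree $D$ has order at least $\vartheta D$. By \eqref{split}, the same holds for $T^*$.

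At $N=-\frac12$ we have $N^+=N$, so $\widetilde G$ is conjugate to $G$ and its trace is $T^{[3]}(-\frac12)$. We now use the evaluations $-p\,{}_2F_1(1)=\phi(-1)$ from \cite{Gr} and $-p^3\,{}_4F_3(1)=a(p)+p$ from \cite{AO}. Together with \eqref{split}, they give $T^*(-\frac12)=a(p)$. Applying \eqref{lagr} to $T^*$ completes the proof.
\end{proof}

For example,
$$
V(0)=I,\qquad V(1)=\begin{pmatrix}2&\frac12\\[2pt]20&-1\end{pmatrix},\qquad V(4)=\begin{pmatrix}1810&520\\[2pt]\frac{425425}{36}&\frac{35035}{9}\end{pmatrix}.
$$
For $p=3$, this gives $T^*(0)=-7$ and $T^*(1)=-12485/32$. These differ from $a(3)=-4$ by $-3$ and $-3^2\cdot1373/32$, which have order exactly $1$ and $2$.

\begin{thebibliography}{99}

\bibitem{A} S. Ahlgren, \emph{Gaussian hypergeometric series and combinatorial congruences}, in: Symbolic computation, number theory, special functions, physics and combinatorics, Dev. Math. 4, Kluwer, 2001, 1--12.

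\bibitem{AO} S. Ahlgren, K. Ono, \emph{A Gaussian hypergeometric series evaluation and Ap\'ery number congruences}, J. Reine Angew. Math. \textbf{518} (2000), 187--212.

\bibitem{BV} F. Beukers, M. Vlasenko, \emph{Dwork crystals III: from excellent Frobenius lifts towards supercongruences}, Int. Math. Res. Not. (2023).

\bibitem{CKR} E. Costa, K. Kedlaya, D. Roe, \emph{Hypergeometric $L$-functions in average polynomial time, II}, arXiv:2310.06971.

\bibitem{Dw1} B. Dwork, \emph{$p$-adic cycles}, Publ. Math. IH\'ES \textbf{37} (1969), 27--115.

\bibitem{Dw2} B. Dwork, \emph{On the Boyarsky principle}, Amer. J. Math. \textbf{105} (1983), 115--156.

\bibitem{FOP} S. Frechette, K. Ono, M. Papanikolas, \emph{Gaussian hypergeometric functions and traces of Hecke operators}, Int. Math. Res. Not. (2004), 3233--3262.

\bibitem{Gr} J. Greene, \emph{Hypergeometric functions over finite fields}, Trans. Amer. Math. Soc. \textbf{301} (1987), 77--101.

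\bibitem{GK} B. Gross, N. Koblitz, \emph{Gauss sums and the $p$-adic $\Gamma$-function}, Ann. of Math. \textbf{109} (1979), 569--581.

\bibitem{Ke} K. Kedlaya, \emph{Frobenius structures on hypergeometric equations}, arXiv:1912.13073.

\bibitem{Ki} T. Kilbourn, \emph{An extension of the Ap\'ery number supercongruence}, Acta Arith. \textbf{123} (2006), 335--348.

\bibitem{Ma} K. Mahler, \emph{On the approximation of logarithms of algebraic numbers}, Philos. Trans. Roy. Soc. London Ser. A \textbf{245} (1953), 371--398.

\bibitem{Mc} D. McCarthy, \emph{Extending Gaussian hypergeometric series to the $p$-adic setting}, arXiv:1204.1574.

\bibitem{MO} D. McCarthy, R. Osburn, \emph{A $p$-adic analogue of a formula of Ramanujan}, arXiv:0708.3307.

\bibitem{Ono} K. Ono, \emph{Values of Gaussian hypergeometric series}, Trans. Amer. Math. Soc. \textbf{350} (1998), 1205--1223.

\bibitem{OS} R. Osburn, C. Schneider, \emph{Gaussian hypergeometric series and supercongruences}, Math. Comp. \textbf{78} (2009), 275--292.

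\bibitem{OSZ} R. Osburn, A. Straub, W. Zudilin, \emph{A modular supercongruence for ${}_6F_5$: an Ap\'ery-like story}, Ann. Inst. Fourier \textbf{68} (2018), 1987--2004.

\bibitem{PS} P. Paule, C. Schneider, \emph{Computer proofs of a new family of harmonic number identities}, Adv. in Appl. Math. \textbf{31} (2003), 359--378.

\bibitem{Se} J.-P. Serre, \emph{Endomorphismes compl\`etement continus des espaces de Banach $p$-adiques}, Publ. Math. IH\'ES \textbf{12} (1962), 69--85.

\bibitem{Y} P. T. Young, \emph{On Jacobi sums, multinomial coefficients, and $p$-adic hypergeometric functions}, J. Number Theory \textbf{52} (1995), 125--144.

\bibitem{Z} H. Zheng, \emph{A two-step supercongruence for an Ap\'ery-like sequence}, arXiv:2609.23355.

\end{thebibliography}

\end{document}
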